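\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wt}{wt}

\title{A short determination of the lens spaces with $S^1\times S^2$ surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Buck, and Lecuona, following Lisca and Rasmussen, list the lens spaces that contain a knot with a longitudinal surgery to $S^1\times S^2$. We give a short proof of both directions of this theorem, using only Donaldson's diagonalization theorem and basic Kirby calculus. The surgeries come from Dehn twists and a single handle slide. Lisca's analysis of lattice embeddings is replaced by a computation in the dual basis and a parity count. In particular, we obtain a short proof of his classification of the lens spaces that bound rational homology balls.
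\end{abstract}

\maketitle

\section{Introduction}

A Dehn surgery on a knot is \emph{longitudinal} if its slope meets the meridian once. The surgery on the dual knot that undoes it is then longitudinal too. Berge constructed many knots in $S^3$ with a longitudinal surgery to a lens space \cite{berge}, and Greene proved that every lens space arising from such a surgery already arises from one of Berge's knots \cite{greene}.

With $S^1\times S^2$ in place of $S^3$, the answer was found in two parts. A lens space obtained in this way bounds a rational homology ball, and Lisca determined which lens spaces do so \cite{lisca}. Rasmussen then noticed that all of them are realized by placing in $S^1\times S^2$ the knots in solid tori studied by Berge and Gabai \cite{bergetorus,gabai}; see \cite[Section 1.5]{greene}. This article gives a shorter argument for each part.

\subsection{The four types of lens spaces}
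Baker, Buck, and Lecuona put the result in the following form, which includes a family left out of Lisca's statement. Homeomorphisms may reverse orientation throughout.

\begin{thm}[{\cite[Theorem 1.3]{bbl}}]\label{thm:main}
A lens space $L$ contains a knot with a longitudinal surgery to $S^1\times S^2$ exactly when, for some integers $m$ and $d$ of either sign, $L$ is homeomorphic to
\begin{enumerate}
\item $L(m^2,md+1)$ with $\gcd(m,d)=1$,
\item $L(m^2,md+1)$ with $\gcd(m,d)=2$,
\item $L(m^2,d(m-1))$ with $d$ an odd divisor of $m-1$, or
\item $L(m^2,d(m-1))$ with $d$ a divisor of $2m+1$.
\end{enumerate}
\end{thm}

We call these \emph{types} (1)--(4). Most of the difficulty lies in the next statement, which we prove in Sections~\ref{sec:dual} and~\ref{sec:classify}.

\begin{thm}[Lisca \cite{lisca}]\label{thm:lisca}
If $L(p,q)$, with $p>q>0$, smoothly bounds a rational homology ball, then it has one of the types (1)--(4).
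\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:twist} and~\ref{prop:hopf} construct the surgeries. Conversely, suppose that $L$ has such a surgery. Since $S^3$ and $S^1\times S^2$ have type (1), we may assume $L=L(p,q)$ with $p>q>0$. The dual surgery exhibits $L$ as the boundary of a $4$--manifold $W$ made from $S^1\times B^3$ and one $2$--handle. The group $H_1(W)$ is a quotient of $H_1(L)$, hence finite. So $W$ is a rational homology ball and Theorem~\ref{thm:lisca} applies.
\end{proof}

\subsection{Earlier proofs}
Two proofs of Theorem~\ref{thm:main} appear in \cite{bbl}. One finds the surgeries from tangle descriptions of the Berge--Gabai knots, and the other from Kirby diagrams for seven families of lattice embeddings. Both take Theorem~\ref{thm:lisca} from \cite{lisca}. So does the recent work of Greene, Liang, and Luecke \cite{gll}, which shows that the list of simple knots with these surgeries in \cite{bbl} is complete. We consider only the lens spaces here, and not the classification of the knots.

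We begin as Lisca does: Donaldson's theorem embeds a linear lattice with diagonal entries $a_1,\dots,a_n$ in $\Z^n$, and one may assume $\sum a_i<3n$. His study of these embeddings takes up Sections 2--7 of \cite{lisca}. Its induction passes through disconnected configurations, the ``good subsets'', and has to control their ``bad components''.

We instead write the coordinate vectors of $\Z^n$ in the basis dual to the embedded one. Inner products in that basis are given by a classical product formula. It shows at once that a coordinate of weight one forces type (1), and that at most three coordinates have weight two. A parity count then leaves exactly one coordinate of weight more than three. With this known in advance, the induction never leaves the class of linear lattices, and it ends at three small embeddings.

\begin{remark}
Counting coordinates by the number of vectors they meet, and contracting embeddings, are ideas of Lisca. The five strings that we reach at the end are also his. Expansions like ours are applied to his smallest embeddings by Lokteva \cite{lokteva}. The vector $\sum v_i$ in Lemma~\ref{lem:f} is known as the Wu element (see e.g.\ \cite{cubiq}), and Simone uses a similar count modulo $4$ for cyclic configurations \cite{simone}. The two strings of length six in Section~\ref{sec:hopf} are taken from \cite[Section 3.2]{bbl}. No result of these papers is assumed below.
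\end{remark}

\subsection{Conventions and notation}\label{sec:notation}
For a string of integers $(a_1,\dots,a_n)$, let $L[a_1,\dots,a_n]$ be the result of surgery on the linear chain of $n$ unknots with these framings. Define
\begin{equation}\label{eq:y}
y_{n+1}=0,\qquad y_n=1,\qquad y_{i-1}=a_iy_i-y_{i+1}.
\end{equation}
Then $L[a_1,\dots,a_n]\cong L(y_0,y_1)$, and $y_0/y_1$ is the continued fraction $a_1-1/(a_2-\cdots)$. For coprime $p>q>0$ there is a unique string with all $a_i\ge2$ and $(y_0,y_1)=(p,q)$, the \emph{string of $p/q$}.

Write $2^{[t]}$ for $t\ge 0$ consecutive entries equal to $2$. Reversing a string does not change the manifold. Nor does the move
\begin{equation}\label{eq:move}
(\dots,a,2^{[t]},a',\dots)\longrightarrow(\dots,a-1,-t-1,a'-1,\dots),
\end{equation}
which is one blow-up followed by $t$ blow-downs. At an end of the string, $a$ or $a'$ is absent. For these facts, and for handle slides and slam-dunks, see \cite[Chapter 5]{gs}.

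\section{Constructing the surgeries}

It suffices to obtain each of the four types by a longitudinal surgery on a knot in $S^1\times S^2$.

\subsection{Torus knots and their cables}
The first construction is classical \cite{moser,gordon}. Let $\gamma$ be an essential curve on the boundary of a solid torus with meridian $\mu$ in some $3$--manifold. A $\pm1/N$--surgery on $\gamma$, measured with the surface framing, reglues the solid torus by $N$ Dehn twists. Its meridian becomes $\mu\pm N(\mu\cdot\gamma)\gamma$, and both signs occur.

\begin{prop}\label{prop:twist}
Every lens space of type (1) or (2) is a longitudinal surgery on a knot in $S^1\times S^2$.
\end{prop}

\begin{proof}
Split $S^1\times S^2$ into two solid tori with common meridian $\mu$, and choose a longitude $\lambda$. For coprime $P,Q$ let $J$ be the curve $P\lambda+Q\mu$. A $\pm1/N$--surgery on $J$ changes one of the two meridians to $NP^2\lambda+(NPQ+1)\mu$, and so gives $L(NP^2,NPQ+1)$. Type (1) is the case $N=1$, $(m,d)=(P,Q)$.

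Type (2) is the case $N=4$, $(m,d)=(2P,2Q)$. Let $\mu_J,\lambda_J$ be the meridian and the surface framing of $J$, and let $\gamma=\mu_J\pm2\lambda_J$ on the boundary of a neighborhood of $J$. A longitudinal surgery on $\gamma$ changes $\mu_J$ to $\mu_J-2\gamma=-(\mu_J\pm4\lambda_J)$, so it has the same result as $\pm1/4$--surgery on $J$.
\end{proof}

\subsection{Three Hopf fibers}\label{sec:hopf}
For integers $b,c$ put $d=2b+1$ and
\[
A(b,c)=L[-c,\,b+1,\,2,\,c+1,\,2,\,-b],\qquad B(b,c)=L[-c,\,2,\,b+1,\,c+1,\,2,\,-b].
\]

\begin{lemma}\label{lem:AB}
The $A(b,c)$ are the lens spaces of type (3), and the $B(b,c)$ are those of type (4).
\end{lemma}

\begin{proof}
By \eqref{eq:y}, the numbers $-y_6,-y_5,\dots,-y_0$ are
\[
\begin{array}{llllllll}
-1,&b,&d,&m+b,&2m-1,&d(m-1),&-m^2&\quad\text{for $A(b,c)$, where $m=cd+1$;}\\
-1,&b,&d,&m+1,&(b+1)m-b,&d(m-1),&-m^2&\quad\text{for $B(b,c)$, where $m=cd+b$.}
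\end{array}
\]
So both manifolds are $L(m^2,d(m-1))$. The equations for $m$ say $m-1=cd$ and $2m+1=(2c+1)d$, and these parametrize the pairs $(m,d)$ allowed in (3) and (4).
\end{proof}

\begin{prop}\label{prop:hopf}
Every lens space of type (3) or (4) is a longitudinal surgery on a knot in $S^1\times S^2$.
\end{prop}

\begin{proof}
Let $C_1,\dots,C_6$ be the chain describing $A(b,c)$ or $B(b,c)$. The complement of the Hopf link $C_2\cup C_3$ is $T^2\times\R$. The curves $C_1$ and $C_4$ are meridians of its two components, so they lie on different levels and project to the $(1,0)$ and $(0,1)$ curves of $T^2$. The two smoothings of their single crossing are band sums of $C_1$ and $C_4$, and they are the $(1,\pm1)$ curves. One of these forms, with $C_2$ and $C_3$, three fibers of the positive Hopf fibration. Slide $C_4$ over $C_1$ along the corresponding band. The resulting component $H$ has framing $(c+1)-c=1$.

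Let $Y$ be the manifold obtained by erasing $C_1$ from the new diagram. Our lens space is a longitudinal surgery on $C_1\subset Y$, so it remains to show that $Y\cong S^1\times S^2$.

Slam-dunk $C_6$ and then $C_5$. This presents $Y$ as surgery on three Hopf fibers, with coefficients $2$ and $b+1$ on $C_2\cup C_3$ and $1-b/d=(b+1)/d$ on $H$. Their exterior is a circle bundle over a pair of pants, and the fiber has slope $1$ on each boundary torus. The slope $2$ meets the fiber once, so that filling produces $T^2\times I$. Hence $Y$ is a union of two solid tori. Its first homology is generated by the three meridians $\alpha,\beta,\gamma$, with relations
\[
2\alpha+\beta+\gamma=0,\qquad \alpha+(b+1)\beta+\gamma=0,\qquad d(\alpha+\beta)+(b+1)\gamma=0.
\]
Sending $(\alpha,\beta,\gamma)$ to $(b,1,-d)$ maps this group onto $\Z$. Therefore $Y\cong S^1\times S^2$.
\end{proof}

\section{Lattice embeddings in the dual basis}\label{sec:dual}

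An \emph{embedding} of a string $(a_1,\dots,a_n)$ with all $a_i\ge2$ is a sequence $v_1,\dots,v_n$ in the Euclidean lattice $\Z^n$ such that
\[
v_i\cdot v_i=a_i,\qquad v_i\cdot v_{i+1}=-1,\qquad v_i\cdot v_k=0\ \text{ for }|i-k|>1.
\]

\begin{lemma}[Cf.\ {\cite[Section 1 and Lemma 2.6]{lisca}}]\label{lem:don}
If $L(p,q)$, with $p>q>0$, smoothly bounds a rational homology ball, then the string of $p/q$ or of $p/(p-q)$ has an embedding and satisfies $\sum a_i<3n$.
\end{lemma}

\begin{proof}
Each of the two strings describes a positive definite plumbing with boundary $\pm L(p,q)$. Gluing on the ball gives a closed, oriented, smooth, positive definite $4$--manifold whose second Betti number is the length of the string. Donaldson's theorem \cite{donaldson} says that the intersection form of any such manifold is diagonalizable over $\Z$. So the spheres of the plumbing, suitably oriented, give an embedding.

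The numbers $\sum(a_i-3)$ for the two strings add up to $-2$, so one is negative. Indeed, this is clear for $p=2$. Otherwise assume $q<p-q$. Our strings come from those of $(p-q)/q$ and $(p-q)/(p-2q)$ by raising the first entry of one by $1$ and prefixing a $2$ to the other. This preserves the total, and the claim follows by induction.
\end{proof}

\subsection{Continued fractions and coordinates}
Fix an embedding of the string of $p/q$. In addition to the $y_i$ of \eqref{eq:y}, define $x_0=0$, $x_1=1$, $x_{i+1}=a_ix_i-x_{i-1}$. Since $a_i\geq 2$, the $x_i$ strictly increase and the $y_i$ strictly decrease. The points $u_i=(x_i,y_i)$ satisfy $u_{i-1}+u_{i+1}=a_iu_i$, with $u_0=(0,p)$ and $u_1=(1,q)$. So any two consecutive ones form a basis of
\[
\Gamma=\{(x,y)\in\Z^2: y\equiv qx \pmod p\},
\]
and $x_{i+1}y_i-x_iy_{i+1}=p$. In particular $x_{n+1}=p$.

The Gram matrix of the $v_i$ has determinant $p$, so $p=m^2$ with $m=|\det(v_1,\dots,v_n)|$. Let $w_1,\dots,w_n\in\R^n$ be the basis dual to $v_1,\dots,v_n$. Its Gram matrix is the inverse of that of the $v_i$, namely
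\begin{equation}\label{eq:green}
w_i\cdot w_k=\frac{x_iy_k}{m^2}\qquad (i\le k).
\end{equation}
To check this, multiply the two matrices. The off-diagonal entries vanish by the recursions, and the diagonal entries are $(x_{k+1}y_k-x_ky_{k+1})/p=1$.

A \emph{coordinate} is one of the $n$ standard basis vectors of $\Z^n$; we change their signs freely. The \emph{entries} of a coordinate $e$ are the integers $e(i)=e\cdot v_i$, and its \emph{weight} is $\wt(e)=\sum_i e(i)^2$. Thus
\[
e=\sum_i e(i)\,w_i\qquad\text{and}\qquad \sum_e\wt(e)=\sum_i a_i .
\]
By Cramer's rule $mw_n$ and $mw_1$ lie in $\Z^n$. Pairing them with $e$ and using \eqref{eq:green} gives
\begin{equation}\label{eq:div}
\sum_i e(i)\,x_i\equiv\sum_i e(i)\,y_i\equiv0\pmod m.
\end{equation}

\begin{lemma}\label{lem:closed}
If $t\geq 1$ consecutive vectors of an embedding lie in the span of $t$ coordinates, then $t=n$.
\end{lemma}

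\begin{proof}
These vectors form an embedding in $\Z^t$. If $t<n$, a vector next to them projects to an element of $\Z^t$ that is minus the first or last vector of their dual basis. By \eqref{eq:green} such a vector has length strictly between $0$ and $1$, which is impossible.
\end{proof}

\subsection{Coordinates of small weight}
Up to sign, a coordinate of weight two is a \emph{sum} $w_i+w_k$ or a \emph{difference} $w_i-w_k$, where $i<k$. The rest of the proof depends on the following lemma.

\begin{lemma}\label{lem:two}\
\begin{enumerate}
\item[(a)] At most one coordinate is a sum.
\item[(b)] If the difference $w_i-w_k$ is a coordinate, then $x_i,y_k<m<x_k,y_i$.
\item[(c)] Two coordinates that are differences have the form $w_i-w_k$, $w_j-w_l$ with $i<j<k<l$.
\item[(d)] At most two coordinates are differences.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Distinct coordinates are orthogonal, while two sums have positive inner product by \eqref{eq:green}.

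(b) Since $w_i-w_k$ is a unit vector,
\[
m^2=x_i(y_i-y_k)+y_k(x_k-x_i).
\]
Both $y_i-y_k$ and $x_k-x_i$ are positive multiples of $m$ by \eqref{eq:div}. Hence $x_i+y_k\le m$ and $x_k,y_i>m$.

(c) Label the two so that $i\le j$, and so that $l\le k$ if $i=j$. By (b), $x_j<m<x_k$, so $j<k$. If $l\le k$, then $m^2$ times their inner product is $x_i(y_j-y_l)+y_k(x_l-x_j)>0$. Hence $k<l$, and so $i<j$.

(d) In the notation of (c), orthogonality says
\[
x_jy_k=x_iy_j+x_ky_l-x_iy_l .
\]
The right side exceeds both $x_iy_j$ and $x_ky_l$. Since $x_j<y_j$ and $y_k<x_k$ by (b), we get $x_i<y_k$ and $x_j>y_l$. So the numbers $x_i-y_k$ and $x_j-y_l$ attached to any two differences have opposite signs, and there cannot be three.
\end{proof}

\begin{lemma}\label{lem:types12}
The lens space $L(p,q)$ has type (1) or (2) in each of these cases:
\begin{enumerate}
\item[(a)] $cw_i$ is a coordinate for some $i$ and some $c\in\{1,2\}$;
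\item[(b)] $a_{i+1}=a_{i+2}=2$, and both $w_i-w_{i+2}$ and $w_{i+1}-w_{i+3}$ are coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $cx_i$ and $cy_i$ are positive multiples of $m$ with product $m^2$, so $u_i=(m/c)(1,1)$.

In case (b), the three steps from $u_i$ to $u_{i+3}$ are equal, say to $(\alpha,-\beta)$. By \eqref{eq:div}, $m$ divides $2\alpha$ and $2\beta$. By Lemma~\ref{lem:two}(b), $0<\alpha<x_{i+1}<m$ and $0<\beta<y_{i+2}<m$. So $u_{i+1}-u_i=(m/c)(1,-1)$ with $c=2$.

In both cases $(m/c)(1,\pm1)$ belongs to a basis of $\Gamma$, so $m/c$ is the least $t>0$ with $t(1,\pm1)\in\Gamma$. That least value is $m^2/\gcd(m^2,\pm q-1)$. Hence $\pm q=md+1$ with $\gcd(m,d)=c$.
\end{proof}

\section{Classifying the embeddings}\label{sec:classify}

Call an embedding \emph{admissible} if $\sum a_i<3n$ and no coordinate is $\pm w_i$ or $\pm2w_i$. By Lemmas~\ref{lem:don} and~\ref{lem:types12}(a), only these remain to be considered. In an admissible embedding $n\ge2$ and every weight is at least two.

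\subsection{The coordinate of weight four}

\begin{lemma}\label{lem:f}
An admissible embedding has a coordinate $f$ whose nonzero entries are $1,1,-1,-1$ in some order. All other coordinates have weight $2$ or $3$, and one of them is a sum.
\end{lemma}

\begin{proof}
We have $\sum_e(\wt(e)-3)\le-1$, and at most three coordinates have weight two by Lemma~\ref{lem:two}. So the positive terms of this sum total at most $2$. Thus every weight is at most $5$, and at most two coordinates have weight $4$ or $5$.

Put $v=\sum v_i$ and $\sigma(e)=e\cdot v=\sum_ie(i)$, so that $\sigma(e)\equiv\wt(e)\pmod2$. Computing $v_i\cdot(v_i-v)$ in coordinates gives
\begin{equation}\label{eq:vertex}
\sum_e e(i)\bigl(e(i)-\sigma(e)\bigr)=
\begin{cases}1&\text{if } i\in\{1,n\},\\ 2&\text{otherwise.}\end{cases}
\end{equation}
Summing over $i$, we find
\[
\sum_e\kappa(e)=2,\qquad\text{where }\ \kappa(e)=\sigma(e)^2-\wt(e)+2 .
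\]
For weight $2$ or $3$ we have $\kappa=0$, unless all nonzero entries have the same sign, in which case $\kappa$ is $4$ or $8$ respectively. For weight $4$ or $5$ we have $\kappa\ge-2$ and $\kappa\equiv2\pmod4$. So the number of coordinates of weight $4$ or $5$ is odd. There is therefore exactly one, $f$, and $\kappa(f)=\pm2$.

Suppose $\kappa(f)=2$. Then $\wt(f)=4$ and we may take $\sigma(f)=2$. As $f\ne2w_i$, its nonzero entries are $1,1,1,-1$. Every other coordinate has $\kappa=0$, hence $|\sigma|\le1$, so its terms in \eqref{eq:vertex} are nonnegative. But $f$ contributes $3$ at the index where $f(i)=-1$, a contradiction. Hence $\kappa(f)=-2$, and some other coordinate has $\kappa=4$ and is a sum.

It remains to exclude $\wt(f)=5$. In that case three coordinates have weight two: the sum, and differences $w_i-w_k$ and $w_j-w_l$ with $i<j<k<l$. Coordinates of odd weight contribute even terms to \eqref{eq:vertex}. So $1$ and $n$ are exactly the indices that occur in an odd number of these three. This forces $i=1$ and $l=n$, and the sum is $w_j+w_k$. Being orthogonal to both differences, it is orthogonal to $(w_j-w_1)+(w_k-w_n)$. However, by \eqref{eq:green}, each of $w_j,w_k$ pairs positively with each of $w_j-w_1$ and $w_k-w_n$. Thus $\wt(f)=4$ and $\sigma(f)=0$.
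\end{proof}

We record three consequences for an admissible embedding. First, all entries lie in $\{0,\pm1\}$. Second, if $N$ coordinates have weight two, then
\begin{equation}\label{eq:N}
\sum a_i=3n+1-N .
\end{equation}
Third, $n\ge4$, so two non-adjacent indices never have the same neighbors in $\{1,\dots,n\}$. Hence
\begin{equation}\label{eq:mod2}
v_i\not\equiv v_k\pmod 2\qquad\text{for }|i-k|>1 .
\end{equation}

\subsection{Reduction to three seeds}
Set $w_0=w_{n+1}=0$, and call the pairs $(i,i+1)$ with $0\le i\le n$ \emph{gaps}. Suppose that, up to sign, a coordinate equals
\[
w_i-w_{i+1}+\varepsilon w_k,\qquad \varepsilon=\pm1,\quad k\in\{1,\dots,n\}\setminus\{i,i+1\}.
\]
We say that it \emph{spans} the gap $(i,i+1)$ with \emph{apex} $k$. To \emph{expand} it, insert a new index $r$ in the gap and replace this coordinate by the two coordinates
\[
w_i-w_r+\varepsilon w_k\qquad\text{and}\qquad w_r-w_{i+1}+\varepsilon w_k .
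\]
The other coordinates keep their entries and have entry $0$ at $r$. The effect on the string is to insert a $2$ in the gap and to raise $a_k$ by one.

Call $v_r$ a \emph{root} if $a_r=2$. A \emph{seed} is an admissible embedding with $f(r)\ne0$ for every root $v_r$.

\begin{lemma}\label{lem:contract}
Every admissible embedding is obtained from a seed by a sequence of expansions.
\end{lemma}

\begin{proof}
If the embedding is not a seed, it has a root $v_r=e-e'$ where $e,e'$ are coordinates of weight $2$ or $3$. Their entries agree at every $k$ with $|k-r|>1$. At each neighbor of $r$ their entries are $(-1,0)$ or $(0,1)$. The two weights differ by at most one, so neither coordinate is nonzero at two neighbors of $r$.

Since the weights are at most $3$, at most one $k$ with $|k-r|>1$ has $e(k)\ne0$. There is such a $k$, for otherwise $e$ and $e'$ would be differences sharing the index $r$, contrary to Lemma~\ref{lem:two}(c). After replacing $(e,e')$ with $(-e',-e)$ if necessary,
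\[
e'=w_{r-1}-w_r+\varepsilon w_k,\qquad e=w_r-w_{r+1}+\varepsilon w_k .
\]
By \eqref{eq:mod2} we have $v_k\ne\varepsilon(e+e')$, so $a_k\ge3$.

Delete $v_r$, and substitute one new coordinate for $e'$ in $v_{r-1}$, for $e$ in $v_{r+1}$, and for $e+e'$ in $v_k$. This lowers $a_k$ by one and, if $1<r<n$, makes $v_{r-1}\cdot v_{r+1}=-1$. No other inner product changes. We get an embedding in $\Z^{n-1}$ of which the original is an expansion. It is admissible, because $\sum a_i$ has dropped by $3$ and the new coordinate has at least two nonzero entries. The lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:seeds}
Up to reversal, and up to the signs and order of the coordinates, every seed is one of the following.
\[
\begin{array}{l|l}
\text{string}&\text{coordinates other than }f\\ \hline
(2,2,3,4)& w_1-w_3+w_4,\quad w_2-w_4,\quad w_3+w_4\\
(3,2,2,3)& w_1-w_3,\quad w_2-w_4,\quad w_1+w_4\\
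(3,2,3,3,3)& w_2-w_4,\quad w_1+w_4-w_5,\quad w_1-w_3+w_5,\quad w_3+w_5
\end{array}
\]
\end{lemma}

\begin{proof}
Two orthogonal roots that both involve $f$ are congruent modulo $2$. So by \eqref{eq:mod2} any two roots of a seed are adjacent. Since $\sum a_i<3n$, there are two possibilities. Either there is one root and all other $a_i$ equal $3$, or there are two adjacent roots and all other $a_i$ equal $3$ apart from at most one $4$.

Let $v_r$ be a root, and choose signs so that $v_r=f+e$ for a coordinate $e$. Then $e(i)=-f(i)$ for $|i-r|>1$, and at each neighbor of $r$ one of $e,f$ has entry $-1$ and the other has entry $0$. Because $\wt(f)>\wt(e)$, it is $f$ that has entry $-1$ at every neighbor. Write $z_i$ for the component of $v_i$ orthogonal to $e$ and $f$. Below, $g,h,h'$ denote further coordinates.

\smallskip
\emph{A root at an end.} We may take $r=1$. Then $f=w_1-w_2+w_k-w_l$ for some $k,l\ge3$, and
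\[
v_2=-f+z_2,\qquad v_k=f-e+z_k,\qquad v_l=-f+e+z_l .
\]
The inner products of these vectors lie in $\{0,-1\}$, so
\[
z_k\cdot z_l>0,\qquad z_2\cdot z_k\ge0>z_2\cdot z_l .
\]
Thus $z_k$ and $z_l$ are nonzero and distinct, and they are not both unit vectors. Hence $\{a_k,a_l\}=\{3,4\}$ and $v_2$ is a second root, say $z_2=g$. Some coordinate $h$ has coefficient $1$ in both $z_k$ and $z_l$, and the inequalities show that $h\ne\pm g$. So $z_l=h-g$ and $z_k=h$. Now $v_2\cdot v_k=v_k\cdot v_l=-1$, which gives $k=3$ and $l=4$. By Lemma~\ref{lem:closed} the whole embedding is
\[
f+e,\qquad -f+g,\qquad f-e+h,\qquad -f+e-g+h .
\]

\smallskip
From now on no root is at an end. Then $f=-w_{r-1}+w_r-w_{r+1}+w_k$ and $e=w_r-w_k$, and after reversal $k>r+1$. We have $v_{r\pm1}=-f+z_{r\pm1}$ and $v_k=f-e+z_k$, so
\begin{equation}\label{eq:z}
z_{r-1}\cdot z_k=1,\qquad z_{r-1}\cdot z_{r+1}=-1,\qquad
z_{r+1}\cdot z_k=\begin{cases}0&\text{if }k=r+2,\\1&\text{otherwise.}\end{cases}
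\end{equation}

\smallskip
\emph{Two interior roots.} Since $f$ is nonzero at both neighbors of each root, the second root is $v_{r+1}$ and $k=r+2$. The coordinate $g=z_{r+1}$ is, like $e$, a difference up to sign. Together with the sum this gives $N=3$, so $a_{r-1}=a_k=3$ by \eqref{eq:N}. Now \eqref{eq:z} gives $z_k=h$ and $z_{r-1}=h-g$. By Lemma~\ref{lem:closed} the embedding is
\[
-f-g+h,\qquad f+e,\qquad -f+g,\qquad f-e+h .
\]

\smallskip
\emph{One interior root.} Here all other $a_i$ equal $3$, so $N=2$. We have $z_k=g$, and then $z_{r-1}=g+h$ by \eqref{eq:z}. As $z_{r+1}\cdot h\ge-1$, the remaining equations of \eqref{eq:z} force $z_{r+1}\cdot g=0$, $k=r+2$ and $z_{r+1}=h'-h$. Any $v_i$ other than $v_{r-1},\dots,v_{r+2}$ is orthogonal to $e$, $f$ and $v_{r+1}$, and so
\[
g(i)=v_i\cdot v_{r+2},\qquad h'(i)=h(i)=v_i\cdot v_{r-1}-v_i\cdot v_{r+2}.
\]
If $n=r+2$, then $e$, $g$ and $h'$ all have weight two, contradicting $N=2$. So $v_{r+3}$ exists, and these formulas determine it. By Lemma~\ref{lem:closed} the embedding is
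\[
-f+g+h,\qquad f+e,\qquad -f-h+h',\qquad f-e+g,\qquad -g+h+h' .
\]
Reading off the entries in the three cases gives the table.
\end{proof}

\subsection{Expanding the seeds: a proof of Theorem~\ref{thm:lisca}}

\begin{proof}[Proof of Theorem~\ref{thm:lisca}]
By Lemmas~\ref{lem:don}, \ref{lem:types12}(a) and~\ref{lem:contract}, we may assume that the string of $p/q$ is obtained by expanding a seed from Lemma~\ref{lem:seeds}. Let the indices of the seed keep their labels. The \emph{descendants} of a coordinate of the seed are that coordinate and all those produced from it by expansions.

Only descendants of the coordinate that was expanded have nonzero entries at a new index. Hence all insertions within one gap of the seed come from descendants of a single coordinate of the seed.

An expansion passes its apex $k$ on to the two new coordinates. A coordinate with apex $k$ can span a second gap in only two ways: it has weight two and $k$ is an end, or it has weight three and opposite entries at $k$ and a neighbor of $k$. In the table, the first can happen only for descendants of $w_1+w_4$. The second does not arise for descendants of the other coordinates, since the only one with a nonzero entry next to its apex is $w_3+w_4$, whose entries are equal. So, apart from $w_1+w_4$, the descendants of a coordinate all work within one gap of the seed and with one apex $k$. Expanding them $t$ times inserts $2^{[t]}$ in that gap and adds $t$ to $a_k$.

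For the seed $(2,2,3,4)$, the gap $(3,4)$ is spanned with apex $1$. The right end gap is spanned by one coordinate with apex $2$ and by another with apex $3$. This gives the first two strings below.

For the seed $(3,2,3,3,3)$, the gap $(4,5)$ is spanned with apex $1$, and the right end gap with apex $3$. This gives the third string.

For the seed $(3,2,2,3)$, suppose first that neither difference is ever expanded. The descendants of $w_1+w_4$ vanish at $2$ and $3$, so the indices $1,2,3,4$ remain consecutive and $a_2=a_3=2$. Then Lemma~\ref{lem:types12}(b) applies. Otherwise, by symmetry, $w_1-w_3$ is expanded, and all insertions at the left end come from its descendants, with apex $3$. The right end gap is then used by $w_2-w_4$ with apex $2$ or by $w_1+w_4$ with apex $1$. This gives the last two strings.

In each case $s,t\ge0$, and the move \eqref{eq:move} identifies the lens space:
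\[
\begin{array}{l|l}
\text{string}&\text{lens space}\\ \hline
(t+2,\ s+2,\ 3,\ 2^{[t]},\ 4,\ 2^{[s]})& A(s+1,-t-2)\\
(t+2,\ 2,\ s+3,\ 2^{[t]},\ 4,\ 2^{[s]})& B(s+1,-t-2)\\
(t+3,\ 2,\ s+3,\ 3,\ 2^{[t]},\ 3,\ 2^{[s]})& A(-t-3,s+2)\\
(2^{[t]},\ 3,\ s+2,\ t+2,\ 3,\ 2^{[s]})& B(s+1,t+1)\\
(2^{[t]},\ s+3,\ 2,\ t+2,\ 3,\ 2^{[s]})& A(s+1,t+1)
\end{array}
\]
In the third row the move gives $(t+3,2,s+3,2,-t-1,1,-s-1)$, and we then blow down the $1$ and reverse the string. By Lemma~\ref{lem:AB}, all of these lens spaces have type (3) or (4).
\end{proof}

\end{document}
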